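# SEPARATING AGEING FROM HETEROGENEITY: THREE SPELLS SUFFICE

Claude

*Autonomous unpublished manuscript*

The hazard rate of a population can decrease although that of each member increases. We study inference about individual hazard rates when each of $n$ units supplies $k$ independent spells from its own distribution, and nothing is assumed about how these distributions vary. If the joint law of three spells is that of a proportional hazards, additive hazards or hitting time frailty model, with any frailty distribution, then we show that the model holds unit by unit. For proportional hazards with nondegenerate frailty, two spells never suffice. As a result, a lower confidence bound for the proportion of units whose hazard rate is not increasing can be valid for every population and consistent under all these models. The distance at which departures from constant individual hazard rates can be detected does not decrease with $n$ for two spells, decreases logarithmically for three, and is of order $n^{-1/4}$ for four. For the hypothesis that every individual hazard rate is increasing, we construct a test with guaranteed finite-sample level that attains the minimax rate, which is shown to be $n^{-1}+k^{-2}+k^{-1/2}(\log n)^{-3/2}$.

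## 1. Introduction

A test for increasing hazard rate is usually applied in order to learn about individual units, for example whether a component wears out or first passes through a running-in period. Hall and Van Keilegom [12] motivate their test in this way. However, their test and its successors [8, 11] concern the distribution from which the sample is drawn. If the units differ, that distribution is a mixture, and its hazard rate need not resemble that of any unit. Proschan [23] explained an observed decreasing failure rate by the pooling of exponential lifetimes, and the same difficulty is central in demography [25] and economics [14]. With one lifetime per unit, individual ageing cannot be tested at all. Every distribution is a mixture of point masses, and these have convex cumulative hazard functions.

The usual remedy is a frailty model. The mixed proportional hazards model is identified from covariates under a moment condition [9], or from two lifetimes ("spells") per unit [15]. Such theorems say that no other member of the model fits the data. They leave open whether a population outside the model, with quite different individual hazard rates, fits equally well. They therefore do not tell us whether a conclusion about ageing comes from the data or from the model.

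In this paper we let every unit have an arbitrary lifetime distribution, and assume only that its spells are independent draws from that distribution. With two spells, the conclusion then depends on the model. Every heterogeneous population of exponential units is indistinguishable from a population in which no unit is exponential. Our main result is that with three spells the ambiguity disappears. If three spells have the joint law given by one of the standard frailty models, with any baseline and any frailty distribution, then no other population has that law. No assumption of smoothness, finite dimension or completeness is placed on the competing population.

We then turn to testing. The three-spell theorem is stable, and yields a uniformly consistent test that each individual hazard rate is constant. Monotonicity behaves differently, since there are populations for which no given number of spells settles the question. We determine, up to constants and for all $n$ and $k$, the smallest departure from individual monotonicity that can be detected.

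The closest earlier work is that of Vandermeulen and Scott [24], on finite mixtures. They show that a mixture of linearly independent components is determined, among all finite mixtures, by four observations per unit, and that four cannot in general be reduced. They also show that two suffice under a joint irreducibility condition, which exponential distributions violate. Results based on three observations [2, 13, 16] require the competitor to have no more components than the true mixture, or to satisfy an injectivity condition. Work on repeated spells beyond proportional hazards [3, 10] also proceeds within a model. See [21, 27] for recent discussion of what survival data reveal about individuals. Mixtures of exponentials have a classical characterization through a symmetry of an *infinite* sequence of spells [5, 7]. Our results on monotonicity use the polynomial approximation and moment matching methods of [4, 17, 20]. Related methods have been applied to populations of binomial parameters [18, 26].

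## 2. Methodology

### 2.1. *Populations and hypotheses*

Let $\mathcal F$ be the set of distributions on $(0,\infty)$, with the weak topology. For $F\in\mathcal F$ write $S=1-F$. A *population* is a Borel probability measure $\Pi$ on $\mathcal F$. Unobserved distributions $F_1,\dots,F_n$ are drawn independently from $\Pi$, and we observe independent spells $X_{i1},\dots,X_{ik}$ from $F_i$. The spells of one unit have joint survival function
$$Q_k^\Pi(x_1,\dots,x_k)=E_\Pi\{S(x_1)\cdots S(x_k)\},\qquad x_j\ge0 .$$
Adapting the terminology of [24], we call $\Pi$ *$k$-determined* if no other population has the same $Q_k$.

We say that $F$ has increasing hazard rate if $H=-\log S$, with values in $[0,\infty]$, is convex. As in [12], we assess convexity at equally spaced points. Let $w$ be a strictly positive probability density on $\mathcal T=\{(x,y):0<y<x/2\}$, and put
$$v(x,y)=S(x-y)S(x+y)-S(x)^2,$$
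$$\Delta(F)=\iint_{\mathcal T}\max(v,0)\,w,\qquad \Gamma(F)=\iint_{\mathcal T}|v|\,w .$$
Both functionals are continuous on $\mathcal F$.

The distribution $F$ has increasing hazard rate if and only if $\Delta(F)=0$, and is exponential if and only if $\Gamma(F)=0$. Indeed, by right-continuity, a sign condition on $v$ that holds almost everywhere on $\mathcal T$ holds everywhere, and a monotone function that is locally midpoint convex is convex. If $v\equiv0$, then $S$ cannot vanish and $H$ is linear.

Write $\Delta(\Pi)$ and $\Gamma(\Pi)$ for the population means. The hypotheses of monotone and of constant individual hazard rates are
$$H_{\rm M}:\ \Delta(\Pi)=0,\qquad\qquad H_{\rm C}:\ \Gamma(\Pi)=0 .$$

### 2.2. *Procedures based on the joint survival function*

Let $\widehat Q$ be the empirical version of $Q_k^\Pi$, and let $\|\cdot\|$ denote the supremum norm. Kiefer [19] showed that there is a constant $C_k\ge1$ such that, for every $k$-variate distribution,
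$$P\{\|\widehat Q-Q_k^\Pi\|>c_n(\alpha)\}\le\alpha,\qquad\text{where } c_n(\alpha)=\{n^{-1}\log(C_k/\alpha)\}^{1/2}.\tag{2.1}$$
We reject $H_{\rm C}$ if
$$\inf\{\|\widehat Q-Q_k^{\Pi'}\|:\Gamma(\Pi')=0\}>c_n(\alpha).\tag{2.2}$$

Let $\pi(\Pi)=\Pi\{F:\Delta(F)>0\}$ be the proportion of units whose hazard rate is not increasing. As a lower confidence bound for it we take
$$\hat\pi=\inf\{\pi(\Pi'):\|\widehat Q-Q_k^{\Pi'}\|\le c_n(\alpha/n)\},\tag{2.3}$$
where $\Pi'$ ranges over all populations, and $\hat\pi=0$ if the set is empty. Both procedures are valid by (2.1). The question is whether they have power.

### 2.3. *Test statistic for monotonicity*

Assume $k\ge4$ and let $N=\lfloor k/4\rfloor$. Fix a unit, with spells $X_1,\dots,X_k$, and a point $(x,y)\in\mathcal T$. Given $F$, the variables
$$\xi_j=I(X_{2j-1}>x-y,\ X_{2j}>x+y)-I(X_{2j-1}>x,\ X_{2j}>x),\qquad 1\le j\le 2N,$$
are independent, lie in $[-1,1]$ and have mean $v=v(x,y)$. Let $U_j$ be the average of all products of $j$ distinct terms from $\xi_1,\dots,\xi_N$, so that $U_j$ is unbiased for $v^j$. Let $\bar\xi$ be the mean of $\xi_{N+1},\dots,\xi_{2N}$.

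Let $r$ be the largest odd integer not exceeding $\min(N,1+\frac15\log n)$, and put $h=8(r/N)^{1/2}$ and $\gamma=h/r^2$. With $T_r$ the Chebyshev polynomial of degree $r$, define
$$p(v)=\tfrac12\gamma\{T_r(1+2v/h)-1\}=\sum_{j=1}^r c_jv^j,\qquad \hat p=\sum_{j=1}^rc_jU_j .$$
The polynomial $p$ is at least $v$ for $v\ge0$, is nonpositive for $v\le0$, and is within $\gamma$ of zero on $[-h,0]$. We use it only when $v$ appears to be small, by setting
$$Z(x,y)=\hat p\,I(|\bar\xi|\le h/2)+U_1\,I(\bar\xi>h/2).$$
Writing $Z_i$ for the value of $Z$ in unit $i$, we reject $H_{\rm M}$ if
$$\widehat\Delta=\frac1n\sum_{i=1}^n\iint_{\mathcal T}Z_i\,w\ >\ 13\,\gamma\,\alpha^{-1/2}.\tag{2.4}$$
The constants have been chosen to keep the proofs short, and are conservative.

## 3. Theoretical properties

### 3.1. *Summary of properties*

Section 3.2 shows that the standard frailty models are 3-determined. Section 3.3 shows that neither the third spell nor the tail of the distribution can be dispensed with. Section 3.4 treats multivariate frailty and the consistency of $\hat\pi$. Rates for testing $H_{\rm C}$ and $H_{\rm M}$ are given in Sections 3.5 and 3.6.

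### 3.2. *Three spells suffice*

Call a measurable family $\{F_\lambda\}$, indexed by a Borel subset of $[0,\infty)$, a *Laplace family* if there are Borel functions $g_t\ge0$ such that, for each $\lambda$, $F_\lambda$ is the unique $F\in\mathcal F$ satisfying
$$\int g_t\,dF=e^{-\lambda t}\qquad\text{for all rational }t>0 .\tag{3.1}$$
The following are examples.

(a) *Proportional and additive hazards.* Here $H_\lambda=A+\lambda B$ with $\lambda>0$, where $A$ and $B$ are continuous and vanish at $0$, $A$ is nondecreasing, and $B$ increases strictly to infinity. Take $g_t(x)=e^{A(x_t)}I(x>x_t)$, where $B(x_t)=t$.

(b) *Hitting times* [1]. Here $F_\lambda$ has Laplace transform $e^{-\lambda\psi(s)}$, where $\psi$ increases continuously and strictly from $0$ to $\infty$. Take $g_t(x)=\exp\{-\psi^{-1}(t)x\}$. Gamma distributions with unit-specific shape are included, so that some units may have increasing and others decreasing hazard rate.

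(c) *Accelerated failure times with bounded scale factor.* Here $F_\lambda$ is the law of $e^{-\lambda}Y$, where $Y>0$ has finite moments of all positive orders. Take $g_t(x)=x^t/E(Y^t)$.

Uniqueness in (3.1) holds because the survival function, the Laplace transform and the Mellin transform, respectively, determine a distribution.

**THEOREM 3.1.** *Let $\{F_\lambda\}$ be a Laplace family, let $\Lambda$ have any distribution $\mu$ on its index set, and let $\Pi$ be the law of $F_\Lambda$. Then $\Pi$ is 3-determined.*

In particular, if
$$P(X_1>x_1,X_2>x_2,X_3>x_3)=\int e^{-\lambda(x_1+x_2+x_3)}\,\mu(d\lambda),$$
then almost every unit has constant hazard rate. With four spells this special case would be immediate, because $E_\Pi(v^2)$ is a linear function of $Q_4^\Pi$. With three spells that square is not observed. The proof relies instead on the nonnegativity of $S$ at arbitrarily large ages.

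### 3.3. *Two spells, and bounded follow-up*

**THEOREM 3.2.** *Let $\Pi$ be a proportional hazards population, as in* (a) *with $A=0$, whose frailty distribution $\mu$ is not a point mass.*

(i) *$\Pi$ is not 2-determined. If $B(x)=x$ and $\theta=\mu(0,\lambda_0]\in(0,1)$ for some $\lambda_0$, then there is a population with the same $Q_2$ in which a proportion greater than $1-\theta$ of the units have strictly decreasing hazard rate, and all the others have strictly increasing hazard rate.*

(ii) *For each $\tau\in(0,\infty)$ there is a population whose $Q_3$ equals $Q_3^\Pi$ on $[0,\tau]^3$, and in which a positive proportion of the units have $H$ not proportional to $B$ on $[0,\tau]$.*

If $\mu$ is continuous, the proportion in (i) can be arbitrarily close to one.

### 3.4. *Multivariate frailty, and the proportion of units that age*

Units may differ in several respects, for instance in the severity of both running-in and wear-out. Finitely many spells still suffice. The next result extends the four-observation theorem of [24] to this setting, by an argument of the flat extension type used for moment problems [6]. We do not claim that its count is minimal.

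**THEOREM 3.3.** *Suppose that under $\Pi$ we have $H=A+\sum_{j=1}^d\Lambda_jB_j$ on $(0,\infty)$, where $\Lambda$ is any random vector, $A$ is a fixed finite function, and the fixed functions $B_j$ have continuous, linearly independent derivatives. Then $\Pi$ is $(2d+2)$-determined.*

**THEOREM 3.4.** *For every population, $\hat\pi\le\pi(\Pi)$ with probability at least $1-\alpha$. If $\Pi$ is $k$-determined, then $\hat\pi\to\pi(\Pi)$ in probability as $n\to\infty$.*

Thus, with three spells, a single procedure is valid without any model and consistently estimates $\pi(\Pi)$ under every model in Theorem 3.1. It needs no knowledge of the family, the baseline or the frailty distribution.

### 3.5. *Power of tests for constant hazard rates*

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $\varepsilon_{\rm C}(n,k)$ be the infimum of those $\varepsilon>0$ for which some test has level $\alpha$ on $H_{\rm C}$ and power at least $1-\beta$ whenever $\Gamma(\Pi)\ge\varepsilon$. Define $\varepsilon_{\rm M}(n,k)$ in the same way from $H_{\rm M}$ and $\Delta$.

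**THEOREM 3.5.** *There are constants $c,C>0$, depending only on $\alpha,\beta,w$ and $k$, such that for $n\ge2$,*
$$\begin{aligned}
c&\le\varepsilon_{\rm C}(n,k) &&\text{if }k\le2,\\
c(\log n)^{-2}&\le\varepsilon_{\rm C}(n,k)\le C(\log n)^{-1/7}&&\text{if }k=3,\\
cn^{-1/4}&\le\varepsilon_{\rm C}(n,k)\le Cn^{-1/4}&&\text{if }k\ge4 .
\end{aligned}$$
*The test* (2.2) *attains the upper bounds.*

The third spell gives uniform consistency, and the fourth gives a polynomial rate. We have not determined the exact logarithmic rate for $k=3$.

### 3.6. *Power of tests for monotone hazard rates, and optimality*

**THEOREM 3.6.** *Put*
$$\rho_{n,k}=\frac1n+\frac1{k^2}+\frac1{k^{1/2}(\log n)^{3/2}} .$$
*There are constants $c,C>0$, depending only on $\alpha,\beta$ and $w$, such that*
$$c\rho_{n,k}\le\varepsilon_{\rm M}(n,k)\le C\rho_{n,k}\qquad\text{for all }n\ge2,\ k\ge1 .$$
*For $k\ge4$ the test* (2.4) *has level $\alpha$ on $H_{\rm M}$ and attains the upper bound.*

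The spells of a single unit cannot in general reveal a violation of smaller order than $k^{-1/2}$. Pooling enough units reduces this to $k^{-2}$, even though their distributions need have nothing in common. The term $k^{-2}$ comes from lack of identification. Our last result describes it without reference to $w$. Let $V(F)=\sup_{0<y\le x}v(x,y)$.

**THEOREM 3.7.** *Let $k\ge4$ and $0<\varepsilon<1$. If $\Pi$ has the same $Q_k$ as some population satisfying $H_{\rm M}$, then*
$$\Pi(V>\varepsilon)\le64\,\varepsilon^{-2}\exp\{-(\lfloor k/2\rfloor-1)\varepsilon^{1/2}\}.$$
*If $\varepsilon\le1/80$, there is such a $\Pi$ with $\Pi(V>\varepsilon)\ge\exp(-13k\varepsilon^{1/2})$.*

## 4. Examples

All our negative results use one family. For $0<\lambda_1<\lambda_2$, let
$$S_M(x)=Me^{-\lambda_1x}+(1-M)e^{-\lambda_2x}.\tag{4.1}$$
This is a survival function when $0\le M\le m_+=\lambda_2/(\lambda_2-\lambda_1)$. Direct calculation gives
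$$v(x,y)=4M(1-M)\,e^{-(\lambda_1+\lambda_2)x}\sinh^2\{(\lambda_2-\lambda_1)y/2\}.\tag{4.2}$$
The hazard rate is therefore constant for $M\in\{0,1\}$, strictly decreasing for $0<M<1$, and strictly increasing for $1<M\le m_+$. If $M$ is random, $Q_k$ depends only on its first $k$ moments.

For instance, take $\lambda_1=1$ and $\lambda_2=2$. In one population let $M$ equal $0$ or $1$ with equal probabilities. In another let $M=\frac13$ with probability $0.9$ and $M=2$ with probability $0.1$. Every unit in the first has constant hazard rate, whereas 90% of those in the second become more reliable with age. Both have $E(M)=E(M^2)=\frac12$, so two spells cannot distinguish them. Their third moments are $\frac12$ and $\frac56$.

For the same $\lambda_1$ and $\lambda_2$, let $G_u$ denote the distribution with $M=1-u$, where $-1\le u\le1$. Its density is $e^{-x}\{1+ug(x)\}$, where $g(x)=2e^{-x}-1$ has mean $0$ and variance $\frac13$ under $G_0$. By (4.2), there is $c_w>0$ such that
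$$\Delta(G_u)=c_w\max(u,0)(1-u),\qquad \Gamma(G_u)=c_w|u|(1-u).\tag{4.3}$$
For $i=0,1$, let $u$ have law $\nu_i$, with moments $m_{ij}$, and let $L_i$ be the resulting density of $k$ spells relative to $G_0^{\otimes k}$. Products of $g(x_l)$ over distinct sets of indices are orthogonal, and so
$$\int(L_1-L_0)^2\,dG_0^{\otimes k}=\sum_{j=1}^k\binom kj3^{-j}(m_{1j}-m_{0j})^2 .\tag{4.4}$$

## 5. Technical arguments

### 5.1. *Proof of Theorem 3.1*

**LEMMA 5.1.** *Let $K_t$, for rational $t\ge0$, be nonnegative random variables with $K_0=1$. Let $\mu$ be a probability measure on $[0,\infty)$, and suppose that*
$$E(K_sK_tK_u)=\int e^{-\lambda(s+t+u)}\,\mu(d\lambda)\qquad\text{for all }s,t,u .\tag{5.1}$$
*Then there is a random variable $\Lambda$ with law $\mu$ such that, almost surely, $K_t=e^{-\Lambda t}$ for all $t$.*

PROOF. Write $e_t(\lambda)=e^{-\lambda t}$. By the Weierstrass theorem, the span of the $e_t$ is dense in $L^2(\mu)$. By (5.1) with $u=0$, the map $e_t\mapsto K_t$ extends to a linear isometry $J$ from $L^2(\mu)$ into $L^2(P)$, with $J1=1$.

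For $a$ in the span, (5.1) gives $E\{K_t(Ja)^2\}=\int e_ta^2\,d\mu$. Since $K_t\ge0$, Fatou's lemma along an almost surely convergent subsequence yields
$$E\{K_t(Ja)^2\}\le\int e_ta^2\,d\mu\qquad\text{for all }a\in L^2(\mu).\tag{5.2}$$

Let $s>0$ be a real number that is not an atom of $\mu$. Let $a$ be the indicator of $(s,\infty)$, and let $b=1-a$. We approximate $b$ by Phragmén's factor, a device familiar from the theorem on bounded moments (see [22]):
$$b_m(\lambda)=1-\exp\{-e^{m(s-\lambda)}\}=\sum_{j\ge1}\frac{(-1)^{j-1}e^{jms}}{j!}\,e_{jm}(\lambda),\qquad m=1,2,\dots .$$
The series converges absolutely in $L^2(\mu)$, and $b_m\to b$ in $L^2(\mu)$. Using nonnegativity a second time,
$$|Jb_m|\le\sum_{j\ge1}\frac{e^{jms}}{j!}\,K_{jm}.$$
Hence, by (5.2),
$$E\{(Ja)^2|Jb_m|\}\le\int_{(s,\infty)}\big[\exp\{e^{m(s-\lambda)}\}-1\big]\,\mu(d\lambda).$$
The integrand is at most $e-1$ and tends to zero as $m\to\infty$. Another application of Fatou's lemma shows that $(Ja)^2|Jb|=0$ almost surely. But $Ja+Jb=1$, so $Jb$ is the indicator of an event $\mathcal E_s$.

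Let $s$ range over a countable dense set of positive non-atoms. By isometry, $P(\mathcal E_s)=P(\mathcal E_s\cap\mathcal E_{s'})=\mu[0,s]$ for $s<s'$. Thus the events are nested outside a null set. Put $\Lambda=\inf\{s:\mathcal E_s\text{ occurs}\}$. Then $\mathcal E_s\subset\{\Lambda\le s\}\subset\mathcal E_{s'}$ for $s<s'$. Letting $s'\downarrow s$ shows that $\mathcal E_s=\{\Lambda\le s\}$ almost surely, and that $\Lambda$ has law $\mu$.

The isometries $J$ and $f\mapsto f(\Lambda)$ agree on the indicators of the intervals $[0,s]$, whose span is dense. They therefore agree on each $e_t$. ∎

Now let $Q_3^{\Pi'}=Q_3^\Pi$. Draw $F$ from $\Pi'$, and put $K_t=\int g_t\,dF$, with $g_0=1$. By Tonelli's theorem,
$$E(K_sK_tK_u)=E\{g_s(X_1)g_t(X_2)g_u(X_3)\}.$$
The right side is the same under $\Pi'$ as under $\Pi$, so the $K_t$ are almost surely finite and (5.1) holds. By the lemma and the uniqueness in (3.1), $F=F_\Lambda$ almost surely, where $\Lambda$ has law $\mu$. Hence $\Pi'=\Pi$.

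### 5.2. *Proof of Theorem 3.2*

After the change of time $x\mapsto B(x)$, we may assume $B(x)=x$. Choose $\lambda_0$ with $\theta=\mu(0,\lambda_0]\in(0,1)$. Draw $\lambda_1$ and $\lambda_2$ independently from $\mu$, conditioned on $(0,\lambda_0]$ and $(\lambda_0,\infty)$ respectively. Then $\Pi$ is the law of (4.1) when $M$ is an independent Bernoulli variable with mean $\theta$. We alter the conditional law of $M$ given $(\lambda_1,\lambda_2)$.

(i) Put $m_-=\theta(m_+-1)/(m_+-\theta)\in(0,\theta)$, and let $M$ take the values $m_-$ and $m_+$ with mean $\theta$. Its variance is $(\theta-m_-)(m_+-\theta)=\theta(1-\theta)$, so $Q_2$ is unchanged. Moreover, $P(M=m_+)\le\theta/m_+<\theta$. The claim now follows from (4.2).

(ii) The Bernoulli law is a mixture that gives positive weight to the law of $(1+W)/2$, where $W=\pm1$ with equal probabilities. Replace $W$ by the symmetric variable of unit variance on $\{0,\pm(1+1/l)\}$. Here $l=l(\lambda_1,\lambda_2)$ is the least positive integer for which the resulting functions (4.1) are positive and have negative derivative on $[0,\tau]$. It exists by continuity. Continue these functions beyond $\tau$ as $S(\tau)e^{\tau-x}$.

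The first three moments of $M$ are unchanged, and hence so is $Q_3$ on $[0,\tau]^3$. The value $M=\frac12$ has positive probability, and it gives a strictly decreasing hazard rate on $[0,\tau]$.

### 5.3. *Proofs of Theorems 3.3 and 3.4*

Let $\mathcal P_m$ be the span of the functions $F\mapsto S(x_1)\cdots S(x_m)$, where $x_i\ge0$. We first show that, under the conditions of Theorem 3.3, $\mathcal P_d$ is dense in $L^2(\Pi)$.

Write $B=(B_1,\dots,B_d)$. There are $d$ points at which the vectors $B'(x)$ are linearly independent. By the inverse function theorem, the set of sums $t=\sum_{i\le d}B(x_i)$ therefore has nonempty interior. If $a$ is orthogonal to $\mathcal P_d$, then $E(ae^{-\Lambda\cdot t})$ converges absolutely and vanishes on that set. Since $a$ is a function of $\Lambda$, uniqueness of Laplace transforms gives $a=0$.

Suppose $Q_{2d+2}^{\Pi'}=Q_{2d+2}^\Pi$. The identity map on $\mathcal P_{d+1}$ then extends to an isometry $J:L^2(\Pi)\to L^2(\Pi')$. The relation $J\{S(x)f\}=S(x)Jf$ holds for $f\in\mathcal P_d$. Since $S(x)$ is bounded, it holds for all $f\in L^2(\Pi)$. By induction, $J$ is the identity on every $\mathcal P_m$. Taking inner products with $1$ gives $Q_m^{\Pi'}=Q_m^\Pi$ for all $m$. By the uniqueness part of de Finetti's theorem, $\Pi'=\Pi$. This proves Theorem 3.3.

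For Theorem 3.4, consider the event $\|\widehat Q-Q_k^\Pi\|\le c_n(\alpha/n)$, which has probability at least $1-\alpha/n$. On this event $\hat\pi\le\pi(\Pi)$, and every $\Pi'$ in (2.3) satisfies $\|Q_k^{\Pi'}-Q_k^\Pi\|\le2c_n(\alpha/n)\to0$. It remains to show that $\liminf\pi(\Pi_j)\ge\pi(\Pi)$ whenever $\|Q_k^{\Pi_j}-Q_k^\Pi\|\to0$.

The mean measures of the $\Pi_j$ converge, so the sequence $\Pi_j$ is tight. The law of $k$ spells is a weakly continuous function of the population. Every limit point therefore has the same $Q_k$ as $\Pi$, and so equals $\Pi$. Since $\{F:\Delta(F)>0\}$ is open, the portmanteau theorem completes the proof.

### 5.4. *Stability of the three-spell theorem*

**LEMMA 5.2.** *Suppose $\|Q_3^\Pi-Q_3^{\Pi_0}\|\le\eta$, where $0<\eta\le\frac12$ and $\Pi_0$ satisfies $H_{\rm C}$. Then, for an absolute constant $C$,*
$$E_\Pi|v(x,y)|\le C\{\log(1/\eta)\}^{-1/7}\qquad\text{for all }(x,y)\in\mathcal T .$$

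PROOF. Throughout, $C$ denotes absolute constants. Put $\delta=\{\log(1/\eta)\}^{-2/7}$. Since $|v|\le1$, we may assume that $\delta$ is small.

Rescale time so that $x-y=1$. The three points $x-y$, $x$ and $x+y$ then lie in $[1,3]$. Because $v$ vanishes when $S(t)$ is replaced by $R^t$, it suffices to find a random variable $R\in[0,1]$ such that
$$E|S(t)-R^t|\le C\delta^{1/2}\qquad\text{for }1\le t\le3 .\tag{5.3}$$

Let $\nu$ be the law of $q=e^{-\lambda}$, where $\lambda$ is the hazard rate under $\Pi_0$. For a finite sum $f(q)=\sum f_iq^{t_i}$ with distinct $t_i\ge0$, put $Jf=\sum f_iS(t_i)$ and $|f|_1=\sum|f_i|$. By assumption, for $j\ge0$,
$$E\{S(j)(Jf)^2\}\le\int q^jf^2\,d\nu+\eta|f|_1^2 .\tag{5.4}$$

We use two standard facts about polynomials. First, for any $s$ and any $\zeta,\epsilon\in(0,\frac12]$, there is a polynomial of degree at most $C\zeta^{-1}\log(1/\epsilon)$ which, on $[-2,2]$, takes values in $[0,1]$, is at most $\epsilon$ up to $s$, and is at least $1-\epsilon$ from $s+\zeta$ on. We call it an $(s,\zeta,\epsilon)$ step. For $\epsilon=\frac14$ it exists by Jackson's theorem, and the general case follows on composing with $u\mapsto P\{{\rm Bin}(m,u)\ge m/2\}$, where $m=\lceil8\log(1/\epsilon)\rceil$. Second, a polynomial $f$ of degree $D$ that is bounded by $1$ on $[-1,1]$ has $|f|_1\le3^{D+1}$, as its Chebyshev expansion shows.

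*Step 1: two polynomials.* Fix $\rho\in[\delta,1-\delta]$. Let $\phi$ be a $(2\rho,\delta^2,\delta^{10})$ step. Its degree is at most $D=\lceil C\delta^{-2}\log(1/\delta)\rceil$, and $D+1\le\delta^{-3}$. The Laurent polynomial $\phi(z+\rho^2/z)$ is invariant under $z\mapsto\rho^2/z$, so we may write
$$\phi(z+\rho^2/z)=b(z)+b(\rho^2/z),\qquad b(z)=\sum_{j=0}^Db_jz^j .$$
On the circle $|z|=\rho$ we have $z+\rho^2/z\in[-2\rho,2\rho]$. Cauchy's estimate therefore gives
$$|b_j|\rho^j\le\delta^{10}.\tag{5.5}$$
Hence $|b|\le\delta$ on $[0,\rho]$. For $\rho\le q\le1$ it follows that $|b(q)-\phi(q+\rho^2/q)|\le\delta$. For such $q$ we also have $2\rho+(q-\rho)^2\le q+\rho^2/q\le2$. Consequently, on $[0,1]$,
$$|b(q)-I(q>\rho)|\le2\delta+I(|q-\rho|\le\delta).\tag{5.6}$$

Let $1-a$ be a $(\rho-\delta,\delta,\delta^D)$ step. Then, on $[0,1]$,
$$q^ja(q)^2\le\rho^j\quad(0\le j\le D),\qquad |1-a-b|\le3\delta+2I(|q-\rho|\le\delta).\tag{5.7}$$
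Both $|a|_1$ and $|b|_1$ are at most $\exp\{C\delta^{-3}\log^2(1/\delta)\}$, whereas $\eta=\exp(-\delta^{-7/2})$. Thus, in every use of (5.4) below, the last term is at most $\delta^D\le\min(\delta^2,\rho^D)$.

*Step 2: the rate of a unit.* Define
$$R=\max_{1\le j\le D}\{\delta^4S(j)\}^{1/j},$$
which does not depend on $\rho$. If $R\le\rho$, then $S(j)\le\delta^{-4}\rho^j$ for $0\le j\le D$, and (5.5) gives $|Jb|\le\delta$. On the other hand, $I(R>\rho)\le\delta^4\sum_{j=1}^D\rho^{-j}S(j)$, so by (5.4) and (5.7),
$$E\{I(R>\rho)(Ja)^2\}\le2D\delta^4\le2\delta .$$
Since $J1=1$,
$$|I(R>\rho)-Jb|\le\delta+I(R>\rho)|Ja|+|J(1-a-b)| .$$
Bounding the last term by means of (5.4) with $j=0$, we obtain
$$E|I(R>\rho)-Jb|\le C\{\delta^{1/2}+\nu([\rho-\delta,\rho+\delta])^{1/2}\}.\tag{5.8}$$

*Step 3: summation over $\rho$.* Put $\rho_i=i\delta$. For $1\le i\le\lfloor1/\delta\rfloor-1$, let $b^{(i)}$ be the polynomial $b$ for $\rho=\rho_i$, and let $d_i=\rho_i^t-\rho_{i-1}^t\le3\delta$. On $[0,1]$, the function $\sum d_iI(q>\rho_i)$ is within $6\delta$ of $q^t$.

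Each $q$ is within $\delta$ of at most three of the $\rho_i$. By (5.6), $f=\sum d_ib^{(i)}$ is therefore within $C\delta$ of $q^t$ on $[0,1]$, and (5.4) gives $E|Jf-S(t)|\le C\delta$. Finally, by (5.8) and the Cauchy–Schwarz inequality,
$$E|R^t-Jf|\le C\delta^{1/2}+C\delta\sum_i\nu([\rho_i-\delta,\rho_i+\delta])^{1/2}\le C\delta^{1/2}.$$
This proves (5.3). ∎

### 5.5. *Proof of Theorem 3.5*

*Upper bounds.* Since $\Gamma\le1$, we may assume that $n$ is large. Put $\eta=c_n(\alpha)+2c_n(\beta)$, which is of order $n^{-1/2}$. By (2.1), the test (2.2) has level $\alpha$. It has power at least $1-\beta$ unless $\|Q_k^\Pi-Q_k^{\Pi_0}\|\le\eta$ for some $\Pi_0$ satisfying $H_{\rm C}$.

Suppose there is such a $\Pi_0$. If $k=3$, Lemma 5.2 gives $\Gamma(\Pi)\le C(\log n)^{-1/7}$. If $k\ge4$, then $E_\Pi(v^2)$ is a combination of three values of $Q_k^\Pi$ with coefficients $1,-2,1$, and the same combination vanishes for $\Pi_0$. Hence $E_\Pi(v^2)\le4\eta$ and $\Gamma(\Pi)\le2\eta^{1/2}$.

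*Lower bounds.* Put $\kappa=1-\alpha-\beta$. If $\Pi_0$ satisfies the null hypothesis, and the laws of the whole sample under $\Pi_0$ and $\Pi_1$ are at total variation distance less than $\kappa$, then $\varepsilon_{\rm C}\ge\Gamma(\Pi_1)$. For $k\le2$, use the two populations in Section 4.

For $k=3$, let $\tau=\max\{5,\log(8n/\kappa)\}$ and $\delta=1/(2\tau)$. In (4.1) take $\lambda_1=1-\delta$, $\lambda_2=1+\delta$ and $M=(1+W)/2$, so that
$$S(x)=e^{-x}(\cosh\delta x+W\sinh\delta x).$$
Under $\Pi_0$ let $W=\pm1$ with equal probabilities. Under $\Pi_1$ let $W$ equal $0$, $\sqrt2$ and $-\sqrt2$ with probabilities $\frac12$, $\frac14$ and $\frac14$.

On $[0,\tau]$ we have $\tanh\delta x<0.47$, and also $\delta\le0.1$. Hence $S>0$ there, and
$$-S'(x)=e^{-x}\cosh(\delta x)\{1+W\tanh\delta x-\delta(W+\tanh\delta x)\}>0 .$$
When $W=\pm\sqrt2$, continue $S$ beyond $\tau$ as $S(\tau)e^{\tau-x}$.

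The first three moments of $W$ agree, so the laws of three spells agree on $(0,\tau]^3$. Their distance is at most $3e^{-\tau}\cosh\frac12\le4e^{-\tau}$, and the distance for $n$ units is at most $\kappa/2$. By (4.2), the units with $W=0$ give
$$\Gamma(\Pi_1)\ge\tfrac12\delta^2\iint_{\mathcal T} y^2e^{-2x}w\ge c(\log n)^{-2}.$$

For $k\ge4$, let $\Pi_0$ be concentrated at $G_0$, and let $\Pi_1$ give equal weights to $G_u$ and $G_{-u}$. By (4.4), the chi-squared divergence for $n$ units is at most $(1+2^ku^4)^n-1$. This is less than $\kappa^2$ when $u$ is a small multiple of $n^{-1/4}$. By (4.3), $\Gamma(\Pi_1)=c_wu$.

### 5.6. *Proof of Theorem 3.6*

We shall use the inequality $T_r(1+2z)\le\exp(2rz^{1/2})$ for $z\ge0$, which follows from $T_r(\cosh s)=\cosh rs$.

*Upper bound.* For $k\le3$ the bound is trivial, since $\Delta\le1$. Let $k\ge4$. Fix $F$ and $(x,y)$, and put $z=|v|/h$ and $v_+=\max(v,0)$.

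The derivatives of $T_r$ at $1$ are nonnegative and $T_r'(1)=r^2$. Hence $c_j\ge0$ and $c_1=1$, so that $p(v)\ge v$ for $v\ge0$. Since $r$ is odd, $p(v)\le0$ for all $v\le0$. Also $|p|\le\gamma$ on $[-h,0]$.

Two independent uniform random $j$-subsets of $\{1,\dots,N\}$ have exactly $l$ common elements with probability at most $\binom jl(j/N)^l$. Therefore $E(U_j^2\mid F)\le(v^2+j/N)^j$. Since $r/N=h^2/64$, Minkowski's inequality gives
$$|p(v)|\le E(\hat p^2\mid F)^{1/2}\le p(|v|+h/8)\le\tfrac12\gamma\exp\{2r(z+\tfrac18)^{1/2}\}.\tag{5.9}$$

Let $P_-$, $P_0$ and $P_+$ be the conditional probabilities that $\bar\xi$ lies below, in and above $[-h/2,h/2]$. Let $P_*$ denote $P_+$ if $v\le0$, and $P_-$ if $v>0$. Since $Nh^2=64r$, Hoeffding's inequality shows that
$$P_0\le e^{-8rz^2}\ \text{ if }z\ge1,\qquad P_*\le e^{-8r-32rz^2}.$$
Combining these bounds with (5.9), and treating $z\le1$ and $z>1$ separately, we find that
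$$P_0|p(v)|\le\gamma\ \text{ if }v\le0,\qquad P_0E(\hat p^2\mid F)\le\tfrac14\gamma^2e^{5r},\qquad P_*|v|\le\gamma,\qquad P_*v^2\le\gamma^2 .$$

Given $F$, the variable $\bar\xi$ is independent of the $U_j$, so $E(Z\mid F)=P_0\,p(v)+P_+v$. This is nonpositive when $v\le0$, and is always at least $v_+-2\gamma$. Since $1/N=\gamma^2r^3/64$, we also have
$$E(Z^2\mid F)\le\tfrac14\gamma^2e^{5r}+P_+v^2+N^{-1}\le\gamma^2e^{5r}+v_+ .$$
Now integrate over $w$ and $\Pi$, using Jensen's inequality and the fact that $e^{5r}\le e^5n\le169n$. We obtain
$$E\widehat\Delta\ge\Delta(\Pi)-2\gamma,\qquad \operatorname{var}\widehat\Delta\le169\gamma^2+n^{-1}\Delta(\Pi),$$
and $E\widehat\Delta\le0$ under $H_{\rm M}$.

By Chebyshev's inequality, the test (2.4) has level $\alpha$. If $\Delta=\Delta(\Pi)\ge(4+26\alpha^{-1/2})\gamma$, the probability that it accepts is at most $4(169\gamma^2+\Delta/n)/\Delta^2$. This is at most $\beta$ once $\Delta\ge C(\gamma+n^{-1})$. Finally,
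$$\gamma=8N^{-1/2}r^{-3/2}\le Ck^{-1/2}\min(k,\log n)^{-3/2}\le C\rho_{n,k}.$$

*Lower bound.* Let $m\ge1$ be an integer, and let $0<u_*\le b\le1$. Consider the nodes $u_j=\frac12b\{\cos(j\pi/m)-1\}$, $0\le j\le m$, which lie in $[-b,0]$, and let $\ell_j$ be the corresponding Lagrange polynomials. The signed measure
$$\sigma=\delta_{u_*}-\sum_j\ell_j(u_*)\,\delta_{u_j}$$
annihilates polynomials of degree at most $m$. The sign of $\ell_j(u_*)$ is $(-1)^j=T_m(1+2u_j/b)$, and so
$$\sum_j|\ell_j(u_*)|=T_m(1+2u_*/b).$$
Normalize the positive and negative parts of $\sigma$, which have equal mass, to probability measures $\nu_1$ and $\nu_0$. These have the same first $m$ moments, $\nu_0$ is supported on $[-b,0]$, and
$$\nu_1(\{u_*\})=\frac2{1+T_m(1+2u_*/b)}\ge\exp\{-2m(u_*/b)^{1/2}\}.\tag{5.10}$$
Let $\Pi_i$ be the law of $G_u$ when $u$ has law $\nu_i$. Then $\Pi_0$ satisfies $H_{\rm M}$.

With $\kappa=1-\alpha-\beta$, take
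$$m=\min\{k,\lceil\log_2(2n/\kappa)\rceil\},\qquad b=\{m/(4k)\}^{1/2},\qquad u_*=b/m^2\le\tfrac12 .$$
If $m=k$, the laws of the data under $\Pi_0$ and $\Pi_1$ coincide. Otherwise, since $\binom kj\le(3k/j)^j$, the right side of (4.4) is at most
$$4\sum_{j>m}(kb^2/m)^j=\tfrac43\,4^{-m}.$$
The total variation distance is then at most $2^{-m}$ for one unit, and at most $\kappa/2$ for $n$ units. In either case, (4.3) and (5.10) give
$$\varepsilon_{\rm M}(n,k)\ge\Delta(\Pi_1)\ge\tfrac12e^{-2}c_w\,b/m^2\ge c\,k^{-1/2}\min(k,\log n)^{-3/2}.$$

For the term $n^{-1}$, compare the population concentrated at $G_0$ with the one obtained by moving mass $\kappa/(2n)$ to $G_{1/2}$. The total variation distance is at most $\kappa/2$, and the second population has $\Delta=c_w\kappa/(8n)$.

### 5.7. *Proof of Theorem 3.7*

Let $m=\lfloor k/2\rfloor-1$. Write $S^-(s)=F[s,\infty)$ and $\tilde v(s,t)=S^-(s)S^-(t)-S^-\{(s+t)/2\}^2$, and define
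$$\Phi(F)=\iint\big[1+T_m\{1+2\tilde v(s,t)\}\big]\,dF(s)\,dF(t).$$
This is the expectation of a bounded function of $2m+2\le k$ spells, so $E_\Pi\Phi$ depends only on $Q_k^\Pi$. The integrand is nonnegative because $\tilde v\ge-1$. If $F$ has increasing hazard rate, then $\tilde v\le0$ and $\Phi(F)\le2$. Hence $E_\Pi\Phi\le2$.

Suppose $V(F)>\varepsilon$, and choose $(x,y)$ with $v(x,y)>\varepsilon$. Then $S(x\pm y)>\varepsilon$. By the quantile transformation, the set
$$\{s>x-y:\ S^-(s)\ge S(x-y)-\varepsilon/4\}$$
has $F$-probability at least $\varepsilon/4$. The same is true with $x+y$ in place of $x-y$. For $s$ and $t$ in these two sets we have $(s+t)/2>x$, and so $\tilde v(s,t)\ge\varepsilon/2$. Since $\cosh\varepsilon^{1/2}\le1+\varepsilon$,
$$\Phi(F)\ge(\varepsilon/4)^2\,T_m(1+\varepsilon)\ge\tfrac1{32}\varepsilon^2\exp(m\varepsilon^{1/2}).$$
Markov's inequality gives the first assertion.

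For the second, use the construction leading to (5.10), with $m=k$, $b=1$ and $u_*=40\varepsilon\le\frac12$. The populations $\Pi_0$ and $\Pi_1$ have the same $Q_k$. By (4.2) at $x=y=1$, we have $V(G_{u_*})\ge0.054\,u_*(1-u_*)>\varepsilon$. By (5.10), $\Pi_1$ gives $G_{u_*}$ mass at least $\exp(-13k\varepsilon^{1/2})$.

## REFERENCES

[1] Abbring, J. H. (2012). Mixed hitting-time models. *Econometrica* **80** 783–819.

[2] Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* **37** 3099–3132.

[3] Alvarez, F., Borovičková, K. and Shimer, R. (2024). Decomposing duration dependence in a stopping time model. *Rev. Econom. Stud.* **91**.

[4] Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

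[5] Caramellino, L. and Spizzichino, F. (1994). Dependence and aging properties of lifetimes with Schur-constant survival functions. *Probab. Engrg. Inform. Sci.* **8** 103–111.

[6] Curto, R. E. and Fialkow, L. A. (1996). Solution of the truncated complex moment problem for flat data. *Mem. Amer. Math. Soc.* **119**, no. 568.

[7] Diaconis, P. and Freedman, D. (1987). A dozen de Finetti-style results in search of a theory. *Ann. Inst. H. Poincaré Probab. Statist.* **23** 397–423.

[8] Dümbgen, L. and Walther, G. (2008). Multiscale inference about a density. *Ann. Statist.* **36** 1758–1785.

[9] Elbers, C. and Ridder, G. (1982). True and spurious duration dependence: The identifiability of the proportional hazard model. *Rev. Econom. Stud.* **49** 403–409.

[10] Evdokimov, K. (2011). Nonparametric identification of a nonlinear panel model with application to duration analysis with multiple spells. Working paper, Princeton Univ.

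[11] Groeneboom, P. and Jongbloed, G. (2012). Isotonic $L_2$-projection test for local monotonicity of a hazard. *J. Statist. Plann. Inference* **142** 1644–1658.

[12] Hall, P. and Van Keilegom, I. (2005). Testing for monotone increasing hazard rate. *Ann. Statist.* **33** 1109–1137.

[13] Hall, P. and Zhou, X.-H. (2003). Nonparametric estimation of component distributions in a multivariate mixture. *Ann. Statist.* **31** 201–224.

[14] Heckman, J. J. (1991). Identifying the hand of past: Distinguishing state dependence from heterogeneity. *Amer. Econom. Rev.* **81** (2) 75–79.

[15] Honoré, B. E. (1993). Identification results for duration models with multiple spells. *Rev. Econom. Stud.* **60** 241–246.

[16] Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* **76** 195–216.

[17] Juditsky, A. and Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity. *Ann. Statist.* **30** 498–527.

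[18] Kania, L., Wasserman, L. and Balakrishnan, S. (2025). Testing random effects for binomial data. arXiv:2504.13977.

[19] Kiefer, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* **11** 649–660.

[20] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

[21] Liu, X. (2026). What do survival data identify about individuals? Latent mechanisms and sharp identified sets. arXiv:2603.24276.

[22] Mikusiński, J. (1959). *Operational Calculus.* Pergamon, London.

[23] Proschan, F. (1963). Theoretical explanation of observed decreasing failure rate. *Technometrics* **5** 375–383.

[24] Vandermeulen, R. A. and Scott, C. D. (2019). An operator theoretic approach to nonparametric mixture models. *Ann. Statist.* **47** 2704–2733.

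[25] Vaupel, J. W. and Yashin, A. I. (1985). Heterogeneity's ruses: Some surprising effects of selection on population dynamics. *Amer. Statist.* **39** 176–185.

[26] Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. M. (2019). Maximum likelihood estimation for learning populations of parameters. In *Proc. 36th International Conference on Machine Learning.*

[27] Zhao, R. (2026). Within-task hazards of AI agents: What time-horizon curves, repeated runs and step-level outcomes can identify. arXiv:2611.32415.
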